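\documentclass[12pt, notitlepage]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Hyp}{Hyp}
\DeclareMathOperator{\diag}{diag}
\newcommand{\PGU}{\mathbf{PGU}}
\newcommand{\PGSp}{\mathbf{PGSp}}
\newcommand{\pf}[1]{\langle\langle #1\rangle\rangle}

\title{R-equivalence on adjoint unitary groups over $\mathbb{Q}_p(t)$:\\
an elementary proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Preeti and Soman states that for every $n\geq 2$ some adjoint group
of type ${}^2A_{2n-1}$ over $\mathbb{Q}_p(t)$, $p\neq 2$, has more than one
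R-equivalence class. For even $n$ we prove this directly from the definition of
R-equivalence, by a parity argument on quaternion norms. For odd $n$ we show
that the statement is false: over the function field of a $p$-adic curve, every
such group has a single class. We include a short proof of their theorem on
type $C_n$. All results hold for $p=2$ as well.
\end{abstract}

\section{Introduction}

Let $k$ be a $p$-adic field, that is, a finite extension of $\mathbb{Q}_p$, and
let $F$ be the function field of a curve over $k$. For $p\neq2$, Preeti and
Soman (\cite{PS0}, \cite{PS1}) studied the group $G(F)/R$ of R-equivalence
classes of an absolutely simple adjoint classical group $G$ over $F$. The main
theorem of their second paper (Theorem 1.1, \cite{PS1}) asserts that over
$F=\mathbb{Q}_p(t)$ there is, for each $n\geq2$, such a group of type
${}^2A_{2n-1}$ with $G(F)/R\neq(1)$.\footnote{References to \cite{PS1} are to the
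arXiv text. We have not compared it with the journal version.}

This assertion cannot be proved as stated, because it fails for every odd $n$.
We give an elementary proof for all the values of $n$ for which it is true, and
we disprove it for the others. Throughout, $p$ is any prime.

\begin{theorem}\label{A}
Let $k$ be a $p$-adic field and $n\geq2$ an integer.
\begin{enumerate}
\item If $n$ is even and $F=k(t)$, then $G(F)/R\neq(1)$ for some absolutely
simple adjoint group $G$ of type ${}^2A_{2n-1}$ over $F$.
\item If $n$ is odd and $F$ is the function field of any curve over $k$, then
$G(F)/R=(1)$ for every absolutely simple adjoint group $G$ of type
${}^2A_{2n-1}$ over $F$.
\end{enumerate}
\end{theorem}

A lemma needed for part 2 also gives, in a few lines, the other main result of
Preeti and Soman (Theorem 1.2, \cite{PS1}).

\begin{theorem}\label{C}
Over the function field $F$ of a curve over a $p$-adic field, every absolutely
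simple adjoint group $G$ of type $C_n$ satisfies $G(F)/R=(1)$.
\end{theorem}

Adjoint groups of type ${}^2A_r$ with non-trivial R-equivalence were first
constructed, over other fields, by Merkurjev \cite{M} for $r=3$, by Berhuy,
Monsurr\`o and Tignol \cite{BMT} for $r\equiv3 \pmod 4$, and by Barry and Tignol
\cite{BT} for $r\equiv1\pmod4$, $r\geq5$. Archita and Becher \cite{AB2} treat
$r=3$ over any field of characteristic not $2$ with an anisotropic torsion
$3$-fold Pfister form. The proofs known to us start from Merkurjev's computation
of $G(F)/R$ (Theorem \ref{Mer} below). They must then control the norms from all
finite extensions over which an involution becomes hyperbolic. In \cite{BMT} and
\cite{PS1} this is done with the discriminant algebra and Galois cohomology in
degree $3$. In \cite{BT} it is done with a hyperbolicity criterion and an
analysis of the extensions of a Laurent series field.

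Our proof of Theorem \ref{A}(1) uses none of these tools. We take the reduced
norm of a hypothetical rational curve in $G$, factor it, and obtain a rational
function whose order at $0$ is both even and odd. The only inputs are the facts
(N1) and (N2) of \S\ref{basic}. It is the proof that is new, not the groups.
They are generic unitary extensions in the sense of \cite{BT}, and the statement
of Proposition \ref{improper} is essentially contained in that paper. The
matrices to which we apply it are adapted from case 1 of the proof in
\cite{PS1}.

We have not found Theorem \ref{A}(2) in the literature. Remark \ref{error}
locates the error in the argument of \cite{PS1} for odd $n$. Theorem \ref{C} has
been extended to all fields of $u$-invariant at most $8$ by Archita and Becher
\cite{AB1}, who also work with towers of quadratic extensions. We claim no new
idea for that theorem.

A rational group has trivial R-equivalence (Proposition 1, \cite{M}), and
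${}^2A_3={}^2D_3$. So Theorem \ref{A}(1) has the following consequence.

\begin{corollary}
Over $k(t)$ there are non-rational absolutely simple adjoint groups of type
${}^2D_3$, and of type ${}^2A_{4m-1}$ for every $m\geq1$.
\end{corollary}

The table shows the resulting picture for adjoint groups over $F=k(t)$. We do
not decide whether the groups in its second row are rational.

\begin{center}
\begin{tabular}{|l|l|l|}
\hline
{\bf Type of $G$} & $G(F)/R$ & {\bf Reference}\\ \hline\hline
${}^2A_r$, $r$ even & always trivial & \S2, \cite{M}\\ \hline
${}^2A_r$, $r\equiv1\pmod4$ & always trivial & Theorem \ref{A}(2)\\ \hline
${}^2A_r$, $r\equiv3\pmod4$ & can be non-trivial & Theorem \ref{A}(1)\\ \hline
$C_r$ & always trivial & Theorem \ref{C}\\ \hline
\end{tabular}
\end{center}

\section{Preliminaries}

All fields have characteristic $0$. For Theorem \ref{A}(1) the reader needs only
\S\ref{basic}, \S\ref{sim} and \S\ref{even}.

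\subsection{Notation and reduced norms}\label{basic}

The quaternion algebra $H=(a,b)$ over a field $E$ has generators $i,j$ with
$i^2=a$, $j^2=b$, $ij=-ji$. Its norm form $n_H$ is isotropic exactly when $H$ is
split. We write $\sim$ for Brauer equivalence, and use two standard facts.

\begin{itemize}
\item[(N1)] For a central simple $E$-algebra $A$, the group $\Nrd(A^*)$ is
generated by the norms from the finite extensions of $E$ that split $A$
(\S2.6, \cite{GS}). In particular it depends only on the Brauer class of $A$.
For $A=M_n(H)$ it is the set of non-zero values of $n_H$.
\item[(N2)] Let $\pi\in E[x]$ be irreducible. If $E[x]/(\pi)$ does not split
$H$, then every non-zero value of $n_H$ over $E(x)$ has even $\pi$-adic
valuation.
\end{itemize}

To see (N2), multiply a non-zero vector by a power of $\pi$ so that it becomes
$\pi$-integral and non-zero modulo $\pi$. Its value is then a unit at $\pi$.

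\subsection{Similitudes and R-equivalence}\label{sim}

Let $A$ be a central simple algebra over a field $K$, with an involution
$\sigma$, and let $F=K^\sigma$. An element $g\in A$ is a \emph{similitude} if
its \emph{multiplier} $\mu(g)=\sigma(g)g$ lies in $F^*$. The multipliers form a
group $G(A,\sigma)$. The algebraic $F$-group of $K$-linear automorphisms of
$(A,\sigma)$ is written $\PGU(A,\sigma)$ if $[K:F]=2$, and $\PGSp(A,\sigma)$ if
$\sigma$ is symplectic. Its points over an extension $E/F$ are the similitudes
of $A_E=A\otimes_FE$, modulo $(K\otimes_FE)^*$. For $\deg A=2n$ these are
exactly the absolutely simple adjoint groups of types ${}^2A_{2n-1}$ ($n\geq2$)
and $C_n$ respectively (\S26, \cite{KMRT}).

A point $g$ of a connected $F$-group $G$ is \emph{R-trivial} if some rational
map $\mathbb{A}^1_F\dashrightarrow G$ is defined at $0$ and $1$ and takes the
values $1$ and $g$ there. The R-trivial points form a normal subgroup of $G(F)$,
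with quotient $G(F)/R$.

\subsection{Hyperbolic involutions and trace forms}\label{trace}

We write $W(E)$ for the Witt ring of $E$, $I^mE$ for the powers of its
fundamental ideal, and
$\pf{a_1,\dots,a_m}=\langle1,-a_1\rangle\otimes\dots\otimes\langle1,-a_m\rangle$.
A quadratic form $q$ has Clifford invariant $c(q)$ and group of similarity
factors $G(q)$.

An involution $\sigma$ is \emph{hyperbolic} if $\sigma(e)=1-e$ for some
idempotent $e$. Let $\Hyp(A,\sigma)\subset F^*$ be generated by the groups
$N_{L/F}(L^*)$, for $L/F$ finite with $\sigma_L$ hyperbolic. By transitivity of
norms,
\begin{equation}\label{trans}
N_{L/F}\bigl(\Hyp(A_L,\sigma_L)\bigr)\subset\Hyp(A,\sigma)
\quad\text{for every finite }L/F.
\end{equation}
A symplectic involution is hyperbolic over every splitting field of $A$. A
unitary involution is hyperbolic over every field containing $K$, where it
exchanges two central idempotents. Thus, in the unitary case,
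\begin{equation}\label{NK}
F^{*2}\subset N_{K/F}(K^*)\subset\Hyp(A,\sigma).
\end{equation}

Let $C$ be a quadratic field extension of $E$ or a quaternion division algebra
over $E$, with norm form $n_C$. Let $\sigma$ be an $E$-linear involution on
$M_r(C)$, unitary in the first case and symplectic in the second. It is adjoint
to a hermitian form $\langle c_1,\dots,c_r\rangle$ with $c_i\in E^*$, and we call
\[
q=n_C\otimes\langle c_1,\dots,c_r\rangle
\]
a \emph{trace form} of $\sigma$. Every multiplier of $\sigma$ lies in $G(q)$.
If $q$ is hyperbolic over an extension $M/E$, then so is $\sigma$. This is
Jacobson's theorem (Chapter 10, \S1, \cite{S}) when $C_M$ is a division ring,
and follows from the preceding paragraph otherwise.

\section{Some known results}

The results of this section are used only for Theorems \ref{A}(2) and \ref{C}.

\begin{theorem}[Theorem 1, \cite{M}]\label{Mer}
Let $G$ be $\PGU(A,\sigma)$ or $\PGSp(A,\sigma)$, and put
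$NK^*=\{\sigma(z)z: z\in K^*\}$. Then
\[
G(F)/R\simeq G(A,\sigma)/\bigl(NK^*\cdot\Hyp(A,\sigma)\bigr).
\]
\end{theorem}

\begin{theorem}[\cite{PaSu} for $p\neq2$, \cite{Le} for all $p$]\label{u}
Over the function field $F$ of a curve over a $p$-adic field, every quadratic
form of dimension greater than $8$ is isotropic. In particular $I^4F=0$.
\end{theorem}

A finite extension of such a field is a field of the same kind.

In the next statement, (a) is Merkurjev's theorem \cite{M0}, (b) is the
Arason--Pfister Hauptsatz, and (c) is the Cassels--Pfister subform theorem; see
Chapter X, \S\S4--5, \cite{L}. For (d) see (16.6), \cite{KMRT}, or
Proposition 6, \cite{M}.

\begin{theorem}\label{qf}
Let $E$ be a field.
\begin{enumerate}
\item[(a)] The Clifford invariant maps $I^2E$ onto the $2$-torsion of the Brauer
group of $E$, with kernel $I^3E$.
\item[(b)] A non-zero anisotropic form in $I^mE$ has dimension at least $2^m$.
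If equality holds, it is similar to a Pfister form.
\item[(c)] Let $\dim\varphi\geq3$, and let $\rho$ be a non-zero anisotropic form
that is hyperbolic over the function field $E(\varphi)$ of the quadric
$\varphi=0$. Then $\varphi$ is similar to a subform of $\rho$. If $\varphi$ is a
Pfister form, then $\rho\simeq\varphi\otimes\psi$ for some form $\psi$.
\item[(d)] Let $Q_1,Q_2$ be quaternion algebras, and let $\alpha$ be the
$6$-dimensional (Albert) form with Witt class $n_{Q_1}-n_{Q_2}$. Then
$G(\alpha)=E^{*2}\cdot\Nrd((Q_1\otimes Q_2)^*)$.
\end{enumerate}
\end{theorem}

\begin{theorem}[(10.30) and (10.35), \cite{KMRT}]\label{disc}
Let $B$ be central simple of degree $2n$ over $K=F(\sqrt d)$, with a unitary
$K/F$-involution $\tau$. Its discriminant algebra $D=D(B,\tau)$ is a central
simple $F$-algebra, compatible with scalar extension, and
$D_K\sim B^{\otimes n}$. If $B$ is split and $\tau$ is adjoint to
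$\langle c_1,\dots,c_{2n}\rangle$, then $D\sim(d,(-1)^nc_1\cdots c_{2n})$. In
other words, $[D]=c(q)$ for the trace form $q\in I^2F$.
\end{theorem}

\section{Adjoint groups of type ${}^2A_{2n-1}$}

\subsection{The case of even $n$}\label{even}

Let $k$ be any field of characteristic $0$. Put $F=k(t)$ and $K=k(s)$, where
$s^2=t$. A bar denotes the automorphism $s\mapsto-s$ of $K$, extended to $K(x)$
by $\bar x=x$. Let $v$ be the $s$-adic valuation of $K$.

The quotient $\Nrd/\mu^n$ used below appears in \cite{MT}. Valuations of reduced
norms are used, for a different step, in \cite{M} and in \S3, \cite{BR}.

\begin{proposition}\label{improper}
Let $H$ be a quaternion division algebra over $k$, let $n$ be even, and let
$\sigma$ be a $k$-linear involution on $M_n(H)$. Suppose that $g$ is a
similitude of $\sigma$ with $\Nrd(g)=-\mu(g)^n$. Put $B=M_n(H)\otimes_kK$ and
$\tau(X\otimes z)=\sigma(X)\otimes\bar z$. Then the class of $g$ in
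$\PGU(B,\tau)(F)$ is not R-trivial.
\end{proposition}

\begin{proof}
Suppose that a rational map joins $1$ to the class of $g$, and represent it by a
similitude $y\in B\otimes_FF(x)$. After multiplying $y$ by an element of
$K(x)^*$, its coordinates in a $K$-basis of $B$ are polynomials without common
factor. Over $K$ the group is $\mathbf{PGL}_1(B)$, an open subset of the
projective space $\mathbb{P}(B)$. Hence $y(0)$ and $y(1)$ represent the values of
the map at $0$ and $1$:
\[
y(0)=c_0,\qquad y(1)=c_1g\qquad\text{with }c_0,c_1\in K^*.
\]
Put $f=\Nrd(y)/\mu(y)^n\in K(x)^*$. Then
\begin{equation}\label{ends}
f(0)=(c_0/\bar c_0)^n,\qquad f(1)=-(c_1/\bar c_1)^n.
\end{equation}
Taking reduced norms in $\tau(y)y=\mu(y)$ gives $f\bar f=1$. So in lowest terms
$f=c\,P/\bar P$, with $c\in K^*$ and $P\in K[x]$ monic. By \eqref{ends},
$P(0)P(1)\neq0$, and the element
\[
z=\frac{P(1)}{P(0)}\Bigl(\frac{c_0}{c_1}\Bigr)^n\in K^*
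\]
satisfies $\bar z=-z$. It is an odd function of $s$, so $v(z)$ is odd.

On the other hand, $\mu(y)^n$ is a square, so $f$ is a value of $n_H$ over
$K(x)$ by (N1). Let $\pi$ be a monic irreducible factor of $P$ of odd
multiplicity, and let $L=K(\theta)$ with $\pi(\theta)=0$. By (N2), $L$ splits
$H$. By (N1),
\[
\pi(1)/\pi(0)=N_{L/K}(1-\theta^{-1})
\]
is then a value of $n_H$ over $K=k(s)$. Since $k$ does not split $H$, this value
has even valuation, by (N2) applied to the polynomial $s\in k[s]$. Multiplying
over the factors of $P$, we see that $v(P(1)/P(0))$ is even. As $n$ is even,
$v(z)$ is even. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}(1)]
In the $p$-adic field $k$ every element is a sum of squares, but not every
element is a square. Hence some $a=1+e^2$, with $e\in k$, is not a square. The
Hilbert symbol is non-degenerate, so $H=(a,b)$ is a division algebra for some
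$b\in k^*$. The pure quaternion $\ell=ej+ij$ anticommutes with $i$, and
$\ell^2=(e^2-a)b=-b$. In $M_n(H)$ put
\[
\Delta=\diag(j,i,\dots,i),\qquad g=\diag(j,\ell,\dots,\ell),\qquad
\sigma(X)=\Delta^{-1}X^\dagger\Delta,
\]
where $X^\dagger$ is the conjugate transpose. Since $\Delta^\dagger=-\Delta$,
the map $\sigma$ is an involution. We have $\sigma(g)=\diag(-j,\ell,\dots,\ell)$,
so
\[
\mu(g)=-b,\qquad\Nrd(g)=(-b)\,b^{n-1}=-\mu(g)^n.
\]
By Proposition \ref{improper}, the group $G=\PGU(B,\tau)$, which has type
${}^2A_{2n-1}$, satisfies $G(F)/R\neq(1)$.
\end{proof}

\subsection{The case of odd $n$}

From now on $F$ is the function field of a curve over a $p$-adic field.

\begin{lemma}\label{norm}
Let $q\in I^2F$ and $\lambda\in F^*$. Then $\lambda$ is a norm from a finite
extension $L/F$ such that $q_L$ is Witt equivalent to a scalar multiple of $n_Q$,
for a quaternion algebra $Q$ over $L$. In particular $c(q_L)=[Q]$, and $q_L$ is
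hyperbolic if $c(q)=0$.
\end{lemma}

\begin{proof}
We may take $q$ anisotropic, and we use induction on $\dim q$, for all such
fields $F$ at once. If $\dim q\leq4$, take $L=F$. Otherwise $q\perp-\lambda q$ is
isotropic by Theorem \ref{u}, so $q(w')=\lambda q(w)\neq0$ for some vectors
$w,w'$.

If $w,w'$ are linearly independent, the monic quadratic polynomial
$q(xw+w')/q(w)$ has no root in $F$, and its constant term is $\lambda$. A root
$\theta$ generates a quadratic extension $F'$ over which $q$ is isotropic, and
$N_{F'/F}(\theta)=\lambda$. If instead $w'=\theta w$ with $\theta\in F$, let $F'$
be any quadratic extension over which $q$ is isotropic. Again
$N_{F'/F}(\theta)=\theta^2=\lambda$. In both cases, apply the induction
hypothesis to $\theta$ and the anisotropic part of $q_{F'}$.
\end{proof}

In the next two propositions $n$ is odd, $(B,\tau)$ and $D$ are as in Theorem
\ref{disc}, and we assume that $B\sim Q_K$ for a quaternion algebra $Q$ over
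$F$. Then $D_K\sim B^{\otimes n}\sim B$. The first proposition is an analogue of
Proposition 4.1, \cite{PS1}, which concerns even $n$.

\begin{proposition}\label{NrdHyp}
$\Nrd(D^*)\subset\Hyp(B,\tau)$.
\end{proposition}

\begin{proof}
By (N1) and \eqref{trans}, it suffices to show that $\Hyp(B_E,\tau_E)=E^*$ for
each finite extension $E/F$ that splits $D$. If $K$ embeds in $E$ over $F$, then
$\tau_E$ is already hyperbolic. Otherwise $B_E\sim D_{EK}$ is split, and by
Theorem \ref{disc} a trace form $q\in I^2E$ of $\tau_E$ has $c(q)=0$. By Lemma
\ref{norm}, every element of $E^*$ is a norm from an extension over which $q$,
and hence $\tau$, is hyperbolic.
\end{proof}

The next proof splits $B$ generically, as in \cite{MT} and \cite{BMT}. The use of
the Hauptsatz to compare with a $6$-dimensional form parallels an argument for
orthogonal involutions in \S4, \cite{AB1}.

\begin{proposition}\label{mult}
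$G(B,\tau)\subset N_{K/F}(K^*)\cdot\Nrd(D^*)$.
\end{proposition}

\begin{proof}
The algebra $D\otimes Q$ is split by $K$, so $D\sim Q\otimes(d,\delta)$ for some
$\delta\in F^*$. Let $\alpha$ be the Albert form with Witt class
$n_Q-\pf{d,\delta}$; thus $c(\alpha)=[D]$. Let $\lambda\in G(B,\tau)$. We claim
that
\begin{equation}\label{claim}
\pf{\lambda}\,\alpha=\pf{\nu}\,n_Q\ \text{ in }W(F),
\quad\text{for some }\nu\in N_{K/F}(K^*).
\end{equation}
Assume this. Since $\pf{\nu,d}=0$, the right side equals $\pf{\nu}\,\alpha$.
Hence $\lambda\alpha\simeq\nu\alpha$, and
$\lambda/\nu\in F^{*2}\cdot\Nrd(D^*)$ by Theorem \ref{qf}(d). Squares are norms
from $K$, so the proposition follows.

To prove \eqref{claim}, let $\rho$ be the anisotropic part of
$\pf{\lambda}\,\alpha\in I^3F$. If $\rho=0$, take $\nu=1$. Otherwise $\rho$ is
similar to a $3$-fold Pfister form, by Theorems \ref{u} and \ref{qf}(b). As
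$I^4F=0$, we have $G(\rho)=F^*$, so $\rho$ is itself a Pfister form.

Write $n_Q=\langle1\rangle\perp n'_Q$, and put
\[
\varphi=\langle d\rangle\perp n'_Q,\qquad E=F(\varphi).
\]
Then $E\otimes_FK$ is a field, over which $n_Q\simeq\varphi$ is isotropic. So
$B_E$ is split. A trace form $q\in I^2E$ of $\tau_E$ satisfies
$\pf{\lambda}\,q=0$ and $c(q)=[D_E]=c(\alpha_E)$. By Theorem \ref{qf}(a),
\[
\rho_E=\pf{\lambda}\,(\alpha_E-q)\in I^4E.
\]
Since $\dim\rho=8$, Theorem \ref{qf}(b) shows that $\rho_E$ is hyperbolic. By
Theorem \ref{qf}(c) and $G(\rho)=F^*$, the form $\varphi$ is a subform of $\rho$.

In particular $\rho$ contains $n'_Q$, which is isotropic over $F(n_Q)$. The
Pfister form $\rho$ is therefore hyperbolic over $F(n_Q)$. Using Theorem
\ref{qf}(c) and $G(\rho)=F^*$ again, we get $\rho\simeq n_Q\perp-\kappa\,n_Q$ for
some $\kappa\in F^*$. Cancelling $n'_Q$ from the inclusion $\varphi\subset\rho$,
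we find that $\langle1\rangle\perp-\kappa\,n_Q$ represents $d$, say
\[
d=\xi^2-\kappa\,n_Q(\eta),\qquad\xi\in F,\ \eta\in Q.
\]
Put $\nu=\xi^2-d=\kappa\,n_Q(\eta)$. It is non-zero because $d$ is not a square,
and it is a norm from $K$. The non-zero values of $n_Q$ are similarity factors
of $n_Q$, so $\nu\,n_Q\simeq\kappa\,n_Q$. Thus $\rho\simeq\pf{\nu}\otimes n_Q$,
which is \eqref{claim}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}(2)]
Write $G=\PGU(B,\tau)$, where $B$ is now an arbitrary central simple $K$-algebra
of degree $2n$ with a unitary involution. Let $\lambda\in G(B,\tau)$.

Choose a finite Galois extension $M/F$ that contains $K$ and splits $B$. Let $L$
be the fixed field of a Sylow $2$-subgroup of its Galois group. Then $[L:F]$ is
odd, and $B_L$ is central simple over the field $LK$. Its index divides both
$2n$ and the power of two $[M:LK]$, so it is at most $2$. Thus $B_L$ is Brauer
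equivalent to a quaternion algebra over $LK$, which also has a unitary
$LK/L$-involution. By a theorem of Albert, this quaternion algebra is extended
from $L$ ((3.1) and (2.22), \cite{KMRT}).

Propositions \ref{NrdHyp} and \ref{mult} therefore apply over $L$. Together with
\eqref{NK} they give $\lambda\in\Hyp(B_L,\tau_L)$. So
$\lambda^{[L:F]}\in\Hyp(B,\tau)$ by \eqref{trans}, while
$\lambda^2\in\Hyp(B,\tau)$ by \eqref{NK}. Hence $\lambda\in\Hyp(B,\tau)$, and
$G(F)/R=(1)$ by Theorem \ref{Mer}.
\end{proof}

\begin{remark}\label{error}
The example for odd $n$ in \cite{PS1} (\S4, case 2) has $K=F(\sqrt p)$,
$B\sim(b,t)_K$ and $D\sim(b,pt)$, with $b$ a non-square unit of $\mathbb{Z}_p$.
The proposed non-trivial multiplier is $t$, and it is shown there that
$t\notin\Nrd(D^*)$. This is not enough. The denominator in Theorem \ref{Mer}
contains the norms from $K$, and these need not be reduced norms of $D$, since
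$K$ does not split $D$. Indeed
\[
p^2t=(-p)(-pt),\qquad -p=N_{K/F}(\sqrt p),\qquad -pt\in\Nrd(D^*),
\]
so $t\in\Hyp(B,\tau)$ by \eqref{NK} and Proposition \ref{NrdHyp}. In the example
for even $n$, the field $K$ does split $D$ and the problem does not arise.
\end{remark}

\section{Adjoint groups of type $C_n$}

As in \S5, \cite{PS1}, the idea is to lower the index over an extension from
which a given scalar is a norm.

\begin{proof}[Proof of Theorem \ref{C}]
Write $G=\PGSp(A,\sigma)$ with $\deg A=2n$, and let $\lambda\in G(A,\sigma)$. By
Theorem \ref{Mer} it suffices to show that $\lambda\in\Hyp(A,\sigma)$. This is
clear if $A$ is split, so assume that $A$ has exponent $2$.

\emph{Case 1: $n$ is even.} By Theorem \ref{qf}(a), $[A]$ is the Clifford
invariant of a form in $I^2F$. Lemma \ref{norm}, applied to this form, gives
$\lambda=N_{L/F}(\theta)$ with $A_L\simeq M_n(Q)$ for a quaternion algebra $Q$
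over $L$. If $Q$ is split, then $\sigma_L$ is hyperbolic and we are done.
Otherwise a trace form $q=n_Q\otimes\langle c_1,\dots,c_n\rangle$ of $\sigma_L$
has $c(q)=n[Q]=0$. By Lemma \ref{norm} again, $\theta$ is a norm from an
extension over which $q$, and hence $\sigma$, is hyperbolic. So
$\lambda\in\Hyp(A,\sigma)$.

\emph{Case 2: $n$ is odd.} The index of $A$ is a power of $2$ dividing $2n$, so
$A\simeq M_n(Q)$ for a quaternion division algebra $Q$. A trace form $q$ of
$\sigma$ is congruent to $n_Q$ modulo $I^3F$. Since $I^4F=0$, we get
$\pf{\lambda}\,n_Q=\pf{\lambda}\,q=0$. Hence $\lambda\in\Nrd(Q^*)$. By (N1),
$\lambda$ is a product of norms from splitting fields of $A$, and $\sigma$ is
hyperbolic over each of them.
\end{proof}

\end{document}
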